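# SOP₃ and the non-existence of universal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a first order theory with SOP$_3$ has no universal model in $\lambda$ when $\mu^{+4}\le\lambda<2^\mu$. The cardinal $\lambda$ may be regular or singular; a weak pcf hypothesis is used only when $\lambda$ is a fixed point of the aleph function or one of its first three successors. This weakens the hypothesis SOP$_4$ in a theorem of Shelah and answers a question of his. For triangle free graphs $\mu^{+3}$ suffices. We also prove that the tree property cannot replace SOP$_3$: consistently, the non-simple theory $T_{\rm feq}$ has a universal model in $\mu^{+n}<2^\mu$.

## §0 Introduction

For a complete theory $T$ and $\lambda\ge|T|$, let ${\rm univ}(\lambda,T)$ be the least size of a family of models of $T$ of cardinality $\lambda$ such that every model of $T$ of cardinality $\lambda$ embeds elementarily into one of them. Kojman and Shelah [KjSh:409] proved that there is no universal linear order in a regular $\lambda$ with $\mu^+<\lambda<2^\mu$, and they also treated many singular $\lambda$. By contrast, a universal graph may exist in such a cardinal [Sh:175a]. The main theorem of [Sh:500] (2.13 there) extends the non-existence results to every theory with SOP$_4$. Later Shelah found another sufficient condition, the olive property, which implies SOP$_3$ and covers groups [Sh:1029].

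For SOP$_3$ itself the evidence pointed the other way. Triangle free graphs have SOP$_3$, yet consistently they have a jointly universal family of fewer than $2^\mu$ members in $\mu^+$. The same holds for the non-simple theory $T_{\rm feq}$ of parametrized equivalence relations ([Sh:457], [DjSh:614]). Shelah asks in [Sh:1029, 0.6(1)] whether SOP$_3$, or something weaker, suffices for non-existence when $\mu=\mu^{<\mu}\ll\lambda<2^\mu$. In [Sh:1164] he proves non-existence for $T_{\rm feq}$ under further set theoretic assumptions, and asks (0.1(2) there) whether the dividing line is simplicity.

$$*\qquad*\qquad*$$

Our main result answers the first question.

**0.1 Theorem.** *Assume $T$ is complete and has SOP$_3$, $|T|\le\lambda$, and $\mu^{+4}\le\lambda<2^\mu$. Then ${\rm univ}(\lambda,T)\ge2^\mu$, provided that at least one of the following holds:*

*(a) $\lambda$ is not of the form $\kappa^{+n}$ with $n\le3$ and $\mu<\kappa=\aleph_\kappa$;*

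*(b) $0^\#$ does not exist;*

*(c) $|{\rm pcf}(\mathfrak a)|<\mu^{+\omega}$ for every set $\mathfrak a$ of fewer than $\mu^{+\omega}$ regular cardinals above $\mu^{+\omega}$.*

For instance, in ZFC no countable theory with SOP$_3$ has a universal model in $\aleph_4$, $\aleph_\omega$ or $\aleph_{\omega+1}$ if the continuum is larger than that cardinal. Since SOP$_1$, SOP$_2$ and SOP$_3$ are equivalent for theories (Mutchnik [Mu], Chernikov [Ch]), SOP$_1$ is enough in 0.1.

In §2 we gain one more cardinal under Bailetti's property PM$^{(2)}$, defined in 2.1.

**0.2 Theorem.** *If $T$ has PM$^{(2)}$ and $|T|\le\mu^{+3}<2^\mu$, then $T$ has no universal model in $\mu^{+3}$. In particular, if $\mu^{+3}<2^\mu$ there is no universal triangle free graph in $\mu^{+3}$.*

In §3 we show that simplicity is not the dividing line for such theorems.

**0.3 Theorem.** *Assume GCH, $\mu>\aleph_0$ is regular, $\lambda=\mu^{+n}$ with $1\le n<\omega$, and $\chi>\lambda$ is regular. In some cardinal preserving forcing extension, $\mu^{<\mu}=\mu$, $2^\mu=\chi$, and $T_{\rm feq}$ has a universal model in $\lambda$.*

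Here we get a single universal model, and not only a small universal family.

We do not obtain the whole range of [Sh:500, 2.13] for SOP$_3$. Three cases remain open: $\lambda=\mu^{++}$; $\lambda=\mu^{+3}$ without PM$^{(2)}$; and the cardinals excluded in 0.1(a), when (b) and (c) both fail. Nor do we prove that every theory without SOP$_3$ behaves like $T_{\rm feq}$.

## §1 Theories with SOP₃ have few universal models

**1.0 Discussion.** As in [KjSh:409], we code sets into linear orders built from a club guessing sequence. From SOP$_3$ we use only that separated intervals of such an order define disjoint subsets of the model; compare the characterization of SOP$_3$ by intervals in [KRS].

The new point is the decoding, which uses many embeddings instead of one. Given $\nu^+$ embeddings, we find tests which read all their codes correctly and lie among $\nu$ candidates. At some step no further candidate is discredited. The set coded at that step can then be computed from the earlier steps and a few parameters. A similar stabilization appears in Shelah's proof of club guessing.

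**1.1 Definition.** 1) In this section a *digraph* is a set $M$ with a binary relation $R$ such that no $w_0,w_1,w_2$, distinct or not, satisfy $w_0Rw_1Rw_2Rw_0$. For $b,c\in M$ let $X(b,c)=\{w:bRw\text{ and }wRc\}$.

2) A function $f:I\to M$ *represents* the linear order $I$ if $s<_It$ implies $f(s)Rf(t)$.

3) ([Sh:500, 2.5]) $T$ has SOP$_3$ if some formula $\varphi(\bar x,\bar y)$ defines a digraph on the $\ell g(\bar x)$-tuples of each model of $T$, and $(\omega,<)$ is represented in one of these digraphs.

**1.2 Definition.** 1) A *$(\kappa,\sigma)$-cover* of a set $Y$ is a family $\mathcal P\subseteq[Y]^{\le\kappa}$ such that every member of $[Y]^{\le\kappa}$ is included in a union of fewer than $\sigma$ members of $\mathcal P$.

2) ${\rm Cov}(\lambda,\nu,\sigma)$ means that for both $\kappa=\nu$ and $\kappa=\nu^+$, the set $\lambda$ has a $(\kappa,\sigma)$-cover of cardinality $\le\lambda$. Then so does every set of cardinality $\le\lambda$.

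**1.3 Claim.** *1) Let $\sigma$ be $2$ or regular, and let $\kappa\le\lambda$. If every cardinal in $(\kappa,\lambda]$ has cofinality $>\kappa$ or $<\sigma$, then $\lambda$ has a $(\kappa,\sigma)$-cover of cardinality $\le\lambda$.*

*2) If $\mu^{+4}\le\lambda$ and one of (a), (b), (c) of 0.1 holds, then there are $\nu,\sigma$ such that $\nu^{+4}\le\lambda$, ${\rm Cov}(\lambda,\nu,\sigma)$ holds, and either*

*$(\alpha)$ $\sigma=2$ and $\mu\le\nu$, or*

*$(\beta)$ $\sigma=\nu={\rm cf}(\nu)>\mu^{++}$.*

*Proof.* 1) By induction on $\lambda$. For $\lambda=\kappa$ take $\{\kappa\}$. Otherwise take the union of covers of the ordinals in $[\kappa,\lambda)$. This works because a member of $[\lambda]^{\le\kappa}$ is either bounded or a union of ${\rm cf}(\lambda)<\sigma$ bounded sets.

2) Write $\lambda=\kappa_0^{+n}$, where $n<\omega$ and $\kappa_0$ is $\mu$ or a limit cardinal above $\mu$. If $n\ge4$, let $\nu=\kappa_0^{+(n-4)}$ and $\sigma=2$, and use part (1).

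If $n\le3$, then $\kappa_0>\mu$ is a limit cardinal. We choose a successor cardinal $\sigma=\nu\in(\mu^{++},\kappa_0)$, so that $\nu^{+4}<\lambda$.

Under (a), $\kappa_0=\aleph_\delta$ with $\delta<\kappa_0$. Let $\nu=(|\delta|+\mu)^{+3}$. Every singular cardinal $\le\lambda$ has cofinality $<\nu$, so part (1) applies.

Under (b), choose $\nu\in\{\mu^{+3},\mu^{+5}\}$ with ${\rm cf}(\lambda)\notin\{\nu,\nu^+\}$. For $\kappa\in\{\nu,\nu^+\}$, Jensen's covering lemma shows that the constructible bounded subsets of $\lambda$ of cardinality $\le\kappa$ form a $(\kappa,\nu)$-cover. They all belong to $L_\lambda$.

Under (c), let $\mu_*=\mu^{+\omega}$. We may assume $\lambda>\mu_*$, since otherwise (a) holds. By [Sh:460, 2.6], (c) implies the covering form of the revised GCH at $\mu_*$. That is, there are $\sigma_0<\mu_*$ and a family of $\le\lambda$ members of $[\lambda]^{<\mu_*}$ such that every member of $[\lambda]^{<\mu_*}$ is covered by fewer than $\sigma_0$ of them. Take a successor $\nu\in(\sigma_0+\mu^{++},\mu_*)$. For $\kappa\in\{\nu,\nu^+\}$, replace each member of the family by a $(\kappa,2)$-cover of it, using part (1). $\square_{1.3}$

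We quote Shelah's club guessing theorem in the form given in [KjSh:409, 3.8, 3.9].

**1.4 Fact.** *Let $\rho,\theta$ be regular with $\rho^+<\theta$. There are $S\subseteq\theta$, $\langle c_\delta:\delta\in S\rangle$ and $\langle P_\beta:\beta<\theta\rangle$ such that:*

*(a) $c_\delta$ is an unbounded subset of $\delta$ of order type $\rho$;*

*(b) $P_\beta$ is a family of fewer than $\theta$ subsets of $\beta$;*

*(c) if $\alpha$ is a successor point of $c_\delta$, then $c_\delta\cap\alpha\in\bigcup_{\beta<\alpha}P_\beta$;*

*(d) every club of $\theta$ includes some $c_\delta$.*

**1.5 Definition.** Let $\Lambda$ be a set of sequences of ordinals, each of length $\rho$.

1) For distinct $\eta,\eta'\in\Lambda$, let $\Delta(\eta,\eta')$ be the first place where they differ. For $U\subseteq\rho$, let $<_U$ be the lexicographic order on $\Lambda$ which uses the usual order at places in $U$ and the reverse order at the other places.

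2) A *comb* in $\Lambda$ consists of $\eta\in\Lambda$ and $\eta_\xi\in\Lambda$ for $\xi<\rho$, such that $\eta_\xi\restriction\xi=\eta\restriction\xi$ and $\eta_\xi(\xi)<\eta(\xi)$. Thus for $\xi<\zeta<\rho$,
$$\eta_\xi<_U\eta\iff\xi\in U\iff\eta_\xi<_U\eta_\zeta .$$

**1.6 Claim.** *If $\rho,\theta$ are regular and $\rho^+<\theta$, then there is $\Lambda\subseteq{}^\rho\theta$ of cardinality $\le\theta$ such that every function from $\Lambda$ into a cardinal $<\theta$ is constant on some comb.*

*Proof.* Use 1.4. Let $\langle c_\delta(\xi):\xi<\rho\rangle$ list $c_\delta$ in increasing order, let $\eta^\delta(\xi)=c_\delta(\xi+1)$, and let $\Lambda=\{\eta^\delta:\delta\in S\}$.

Suppose $g:\Lambda\to\kappa<\theta$. For $i<\kappa$ and $s\in\bigcup_\beta P_\beta$, let $H(i,s)$ be the least $\delta\in S$ such that $g(\eta^\delta)=i$ and $s$ is an initial segment of $c_\delta$. If there is none, let $H(i,s)=0$. By 1.4(b) there is a club of ordinals $\alpha$ such that $H(i,s)<\alpha$ for all $i<\kappa$ and $s\in\bigcup_{\beta<\alpha}P_\beta$. Choose $\delta$ with $c_\delta$ included in this club, and let $\eta=\eta^\delta$.

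For $\xi<\rho$ let $\alpha=\eta(\xi)$ and $\delta'=H(g(\eta),c_\delta\cap\alpha)$; note that $\delta$ itself is a candidate for $\delta'$. By 1.4(c), $\delta'<\alpha$. So $\eta_\xi=\eta^{\delta'}$ satisfies $g(\eta_\xi)=g(\eta)$, $\eta_\xi\restriction\xi=\eta\restriction\xi$ and $\eta_\xi(\xi)<\delta'<\eta(\xi)$. $\square_{1.6}$

In 1.7–1.9 we assume $\nu^{+4}\le\lambda$, $2\le\sigma\le\nu$ and ${\rm Cov}(\lambda,\nu,\sigma)$. Let $\rho=\nu^{++}$, and take $\Lambda$ from 1.6 with $\theta=\nu^{+4}$. Let $M$ be a digraph of cardinality $\le\lambda$. Fix a $(\nu^+,\sigma)$-cover $\mathcal P$ of $M$ and a $(\nu,\sigma)$-cover $\mathcal Q$ of the set $\mathcal P$, both of cardinality $\le\lambda$.

**1.7 Definition.** 1) For $A\subseteq\nu$ let $I_A=(\Lambda,<_{U(A)})$, where, in ordinal arithmetic,
$$U(A)=\{\nu\cdot\gamma:\gamma<\rho\}\cup\{\nu\cdot\gamma+1+\varepsilon:\gamma<\rho,\ \varepsilon\in A\}.$$

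2) A *history* is a sequence $\mathbf h=\langle(A_j,f_j):j<i\rangle$ such that $A_j\subseteq\nu$ and $f_j$ represents $I_{A_j}$ in $M$.

3) For such $\mathbf h$, for $s,t\in\Lambda$ and $q\in\mathcal Q$, let $W_{\mathbf h}(s,t,q)$ be the set of pairs $(\varepsilon,B)\in\nu\times q$ such that for every $j<i$,
$$B\cap X(f_j(s),f_j(t))\ne\emptyset\ \Rightarrow\ \varepsilon\in A_j .$$

4) If also $b,c\in M$, let
$${\rm inv}_{\mathbf h}(s,t,q,b,c)=\{\varepsilon:\text{for some }B,\ (\varepsilon,B)\in W_{\mathbf h}(s,t,q)\text{ and }B\cap X(b,c)\ne\emptyset\}.$$
Let ${\rm INV}(\mathbf h)$ be the family of all these sets. It has cardinality $\le\lambda$.

**1.8 Main Lemma.** *If $\mathbf h=\langle(A_j,f_j):j<\nu^+\rangle$ is a history, then for some $i<\nu^+$ the set $A_i$ is a union of fewer than $\sigma$ members of ${\rm INV}(\mathbf h\restriction i)$.*

*Proof.* Write $<_j$ for the order of $I_{A_j}$. For $z\in\Lambda$ choose $\mathcal B_z\subseteq\mathcal P$ of cardinality $<\sigma$ whose union $Y_z$ includes $\{f_j(z):j<\nu^+\}$. Then $|Y_z|\le\nu^+$.

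$(*)_1$ For every $z\in\Lambda$ there is $g(z)<\rho$ with the following property. If $j<\nu^+$, $s<_jt<_jz$, and $s,t$ extend $z\restriction g(z)$, then $Y_z\cap X(f_j(s),f_j(t))=\emptyset$.

[Why? As $\rho>\nu^+$ is regular, it suffices to find an ordinal which works for one $j$ and one $w\in Y_z$. If no $t_0<_jz$ satisfies $wRf_j(t_0)$, any ordinal will do. Otherwise fix such a $t_0$ and take $\xi=\Delta(t_0,z)+1$. Every $s$ extending $z\restriction\xi$ satisfies $t_0<_js$, so $wRf_j(t_0)Rf_j(s)$. Hence $f_j(s)Rw$ fails.]

By 1.6, $g$ is constant on some comb $\eta,\langle\eta_\xi:\xi<\rho\rangle$. Let $\xi_*=\nu\cdot g(\eta)$, and put
$$s=\eta_{\xi_*},\qquad t=\eta,\qquad z_\varepsilon=\eta_{\xi_*+1+\varepsilon}\ \ (\varepsilon<\nu),\qquad X_j=X(f_j(s),f_j(t)).$$
All of $s,t,z_\varepsilon$ extend $\eta\restriction\xi_*$, and $g(z_\varepsilon)\le\xi_*$. By 1.5(2), if $\varepsilon\in A_j$ then $s<_jz_\varepsilon<_jt$, and if $\varepsilon\notin A_j$ then $s<_jt<_jz_\varepsilon$. Together with $(*)_1$ this gives, for all $j<\nu^+$ and $\varepsilon<\nu$:

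$(*)_2$ If $\varepsilon\in A_j$ then $f_j(z_\varepsilon)\in Y_{z_\varepsilon}\cap X_j$. If $\varepsilon\notin A_j$ then $Y_{z_\varepsilon}\cap X_j=\emptyset$.

The set $\bigcup_{\varepsilon<\nu}\mathcal B_{z_\varepsilon}$ has at most $\nu$ members, so it is covered by some $\mathcal Q_0\subseteq\mathcal Q$ of cardinality $<\sigma$. For $q\in\mathcal Q_0$, the sets $W_i(q)=W_{\mathbf h\restriction i}(s,t,q)$ decrease with $i<\nu^+$ and have cardinality $\le\nu$. So they are eventually constant. Choose $i<\nu^+$ such that $W_i(q)=W_{i+1}(q)$ for every $q\in\mathcal Q_0$. We claim that
$$A_i=\bigcup_{q\in\mathcal Q_0}{\rm inv}_{\mathbf h\restriction i}(s,t,q,f_i(s),f_i(t)).$$

Let $\varepsilon\in A_i$. Choose $B\in\mathcal B_{z_\varepsilon}$ containing $f_i(z_\varepsilon)$, and $q\in\mathcal Q_0$ with $B\in q$. By $(*)_2$, $B$ meets $X_i$ and $(\varepsilon,B)\in W_i(q)$. So $\varepsilon$ belongs to the right side.

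Conversely, suppose $q\in\mathcal Q_0$, $(\varepsilon,B)\in W_i(q)$ and $B$ meets $X_i$. Since $(\varepsilon,B)\in W_{i+1}(q)$, we get $\varepsilon\in A_i$. $\square_{1.8}$

**1.9 Conclusion.** *There is a family $\mathcal I_M$ of $\le\lambda$ subsets of $\nu$ such that, whenever $I_A$ is represented in $M$, the set $A$ is a union of fewer than $\sigma$ members of $\mathcal I_M$.*

*Proof.* Otherwise no family ${\rm INV}(\mathbf h)$ can serve as $\mathcal I_M$. Then we can choose $(A_i,f_i)$ by induction on $i<\nu^+$ so as to contradict 1.8. $\square_{1.9}$

**1.10 Theorem.** *Assume $\nu^{+4}\le\lambda\le\chi<2^\mu$, ${\rm Cov}(\lambda,\nu,\sigma)$, and $(\alpha)$ or $(\beta)$ of 1.3(2). If $M_\alpha$, for $\alpha<\chi$, are digraphs of cardinality $\le\lambda$, then some linear order of cardinality $\le\nu^{+4}$ is represented in none of them.*

*Proof.* Assume not, and let $\mathcal I=\bigcup_\alpha\mathcal I_{M_\alpha}$. Then $|\mathcal I|\le\chi$, and every subset of $\nu$ is a union of fewer than $\sigma$ members of $\mathcal I$. In case $(\alpha)$ this gives $2^\nu\le\chi$, a contradiction.

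So assume $(\beta)$. Take $\Lambda'$ from 1.6 for the pair $(\mu^+,\nu)$, and let $Y=\Lambda'\times\{0,1\}$. We may assume that the universe of each $M_\alpha$ is a subset of $\lambda$.

$(*)$ There is a family $\mathcal J$ of $\le\chi$ sets such that every member of $[Y\times\lambda]^{\le\nu}$ is a union of fewer than $\nu$ members of $\mathcal J$.

[Why? Take a $(\nu,\nu)$-cover of $Y\times\lambda$ of cardinality $\le\lambda$. For each non-empty member $b$ fix a map $\pi_b$ from $\nu$ onto $b$. Let $\mathcal J$ consist of the sets $\pi_b[A]$ with $A\in\mathcal I$. Every subset of such a $b$ is a union of fewer than $\nu$ members of $\mathcal J$, and $\nu$ is regular.]

Let $U\subseteq\mu^+$. Order $Y$ lexicographically, using $<_U$ on the first coordinate, and let $f$ represent this order in some $M_\alpha$. If $\eta<_U\eta'$, then $f(\eta,0)Rf(\eta,1)Rf(\eta',0)$, so $f(\eta',0)Rf(\eta,0)$ fails. Hence for distinct $\eta,\eta'$ we have $\eta<_U\eta'$ iff $f(\eta,0)Rf(\eta',0)$.

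By $(*)$, the graph of $f$ is a union of fewer than $\nu$ members of $\mathcal J$. By the choice of $\Lambda'$, for one of them, say $f'$, the set $\{\eta:(\eta,0)\in{\rm Dom}(f')\}$ contains a comb. For any comb in this set,
$$U=\{\xi<\mu^+:M_\alpha\models f'(\eta_\xi,0)\,R\,f'(\eta,0)\}.$$
So the pair $(\alpha,f')$ determines $U$. Therefore $2^{\mu^+}\le\chi$, a contradiction. $\square_{1.10}$

**1.11 Proof of 0.1.** Take $\nu,\sigma$ from 1.3(2), and let $\varphi$ witness SOP$_3$. Given fewer than $2^\mu$ models of $T$ of cardinality $\lambda$, apply 1.10 to the digraphs which $\varphi$ defines in them. We get a linear order $I$ of cardinality $\le\lambda$ represented in none of these digraphs. By compactness, $I$ is represented in the digraph of some $N\models T$ of cardinality $\lambda$. Then $N$ embeds elementarily into none of the given models. $\square_{0.1}$

**1.11A Remark.** We used only that embeddings preserve $\varphi$. So if $\varphi$ is existential, the theorem holds for ordinary embeddings. This covers triangle free graphs, by [Sh:500, 2.8(2)].

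## §2 On triangle free graphs and the third successor

**2.1 Definition** (see [Bai]). $T$ has PM$^{(2)}$ if there is a formula $\varphi(\bar x,\bar y)$ such that for every finite graph $G$ there are tuples $\bar b_v$, for $v\in G$, in some model of $T$, satisfying:

(a) $\{\varphi(\bar x,\bar b_v):v\in C\}$ is consistent for every clique $C$ of $G$;

(b) $\{\varphi(\bar x,\bar b_v),\varphi(\bar x,\bar b_{v'})\}$ is inconsistent whenever $v\ne v'$ are not adjacent.

The model completion of the theory of triangle free graphs is an example, with $\varphi=xRy_0\wedge xRy_1$: join $b_{v,0}$ to $b_{v',1}$ exactly when $v\ne v'$ are not adjacent. It has a universal model in $\lambda$ iff there is a universal triangle free graph in $\lambda$. Bailetti verifies PM$^{(2)}$ for the generic $K_m$-free graphs and many other theories. He asks whether it follows from SOP$_3$ in the absence of the strict order property.

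**2.2 Proof of 0.2.** Let $\lambda=\mu^{+3}$ and suppose $M$ is universal in $\lambda$. Let $W$ be the set of $\ell g(\bar x)$-tuples of $M$, and let $X(\bar b)=\{w\in W:M\models\varphi[w,\bar b]\}$. By 1.3(1) there are a $(\mu^+,2)$-cover $\mathcal P$ of $W$ and a $(\mu,2)$-cover $\mathcal Q$ of $\lambda\times\mathcal P$, both of cardinality $\le\lambda$.

By induction on $i<\mu^+$ we shall choose a family $\mathcal K_i$ of $\le\lambda$ non-empty members of $[\lambda]^{\le\mu}$. Once it is chosen, apply 2.1 and compactness to its intersection graph, and then use universality. We get $f_i:\lambda\to W$ and tuples $\bar b_{i,K}$ from $M$, for $K\in\mathcal K_i$, such that $f_i[K]\subseteq X(\bar b_{i,K})$ and disjoint sets $K$ have disjoint sets $X(\bar b_{i,K})$.

For $w\in W$ let $r_i(w)$ be some $K\in\mathcal K_i$ with $w\in X(\bar b_{i,K})$, or $\emptyset$ if there is none. Then:

$(*)_1$ If $w\in X(\bar b_{i,K})$ then $K\cap r_i(w)\ne\emptyset$.

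Call a sequence $\langle(z_\varepsilon,B_\varepsilon):\varepsilon<\mu\rangle$ from $\lambda\times\mathcal P$ *$i$-free* if for all $j<i$ and all $\varepsilon\ne\zeta$,
$$f_j(z_\varepsilon)\in B_\varepsilon\qquad\text{and}\qquad z_\zeta\notin\bigcup\{r_j(w):w\in B_\varepsilon\}.$$

We now define $\mathcal K_i$. For each $q\in\mathcal Q$ fix an $i$-free sequence with terms in $q$, if there is one. As $2^\mu>\lambda$, there is a non-empty $A\subseteq\mu$ which differs from $\{\varepsilon:B_\varepsilon\cap X(\bar b)\ne\emptyset\}$ for every $\bar b$ from $M$. Put $K=\{z_\varepsilon:\varepsilon\in A\}$ into $\mathcal K_i$.

$(*)_2$ No sequence fixed at stage $i$ is $(i+1)$-free.

[Why? Suppose it is, and let $X=X(\bar b_{i,K})$. If $\varepsilon\in A$, then $f_i(z_\varepsilon)\in B_\varepsilon\cap X$. If $w\in B_\varepsilon\cap X$, then by $(*)_1$ we have $z_\zeta\in r_i(w)$ for some $\zeta\in A$, and freeness gives $\zeta=\varepsilon$. So $A=\{\varepsilon:B_\varepsilon\cap X\ne\emptyset\}$, contrary to its choice.]

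After the induction, choose for each $z<\lambda$ a set $B(z)\in\mathcal P$ including $\{f_j(z):j<\mu^+\}$, and let
$$F(z)=\bigcup\{r_j(w):j<\mu^+,\ w\in B(z)\}.$$
Then $|F(z)|<\mu^{++}<\lambda$ for every $z$. So by Hajnal's free set theorem [Ha] there is $Z\in[\lambda]^\lambda$ with $z'\notin F(z)$ for all distinct $z,z'\in Z$. Any $\mu$ of the pairs $(z,B(z))$ with $z\in Z$ form a sequence which is $i$-free for every $i$. Its terms lie in some $q\in\mathcal Q$, so a sequence was fixed for this $q$ at every stage.

The two demands in the definition of $i$-freeness define a subset of $q$ and a subset of $q\times q$, both decreasing with $i$. Since $|q|\le\mu$, there is $i<\mu^+$ at which neither changes. Then every $i$-free sequence from $q$ is $(i+1)$-free, contradicting $(*)_2$. $\square_{0.2}$

## §3 A non-simple theory may have universal models

**3.0 Discussion.** A model of $T^0_{\rm feq}$ consists of disjoint sets $P,Q$ and an equivalence relation $E_z$ on $Q$ for each $z\in P$. Its model completion $T_{\rm feq}$ eliminates quantifiers and is not simple (see [Sh:457], [Sh:1164]).

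We force a universal colouring of pairs by $\lambda$ colours. The plan of embedding along an almost disjoint family comes from Shelah's construction of a universal graph [Sh:175a]; see also [Mk], and [PoSh:1185] for the case of $\mu$ colours. Thinning such a family one cardinal at a time is due to Baumgartner [Ba]. Here the set of colours allowed for each pair is thinned together with the family. In a forcing notion, $p\le q$ means that $q$ is stronger.

**3.1 Definition.** Let $\lambda$ and $\chi=2^\lambda$ be regular, and let $\tau\le\lambda$ be regular. Then $\boxplus_\tau$ says that there are $\mathcal F\subseteq{}^\lambda\lambda$ and $D:(\lambda\times\lambda)^2\to[\lambda]^{<\tau}$ such that:

(a) distinct members of $\mathcal F$ agree at fewer than $\tau$ places;

(b) for every $C:\lambda\times\lambda\to[\lambda]^{<\tau}$ and $k\in{}^\lambda\lambda$ there are $\chi$ functions $f\in\mathcal F$ such that $f\ge k$ pointwise and
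$$C(x,y)\subseteq D\big((x,f(x)),(y,f(y))\big)\quad\text{for all }x,y<\lambda.$$

Let $\boxplus^=_\tau$ be the same statement with equality in place of this inclusion.

**3.2 Claim.** *If $\lambda^{<\lambda}=\lambda$ then $\boxplus_\lambda$ holds.*

*Proof.* Fix a one-to-one function ${\rm cd}:{}^{<\lambda}\lambda\to\lambda$ with ${\rm cd}(s)\ge\sup{\rm Rang}(s)$. For $k\in{}^\lambda\lambda$ let $f_k(x)={\rm cd}(k\restriction(x+1))$, so $f_k\ge k$. Let $\mathcal F$ be the set of these functions; distinct ones agree only on a bounded set. Let $D((x,\beta),(y,\gamma))=\max\{\beta,\gamma\}$, viewed as a set of ordinals. Given $C$ and $k$, clause (b) holds for $f_{k'}$ whenever $k'\ge k$ and $C(x,y)\subseteq k'(\max\{x,y\})$ for all $x,y$. There are $2^\lambda$ such $k'$. $\square_{3.2}$

**3.3 Lemma.** *Assume $\aleph_0<\tau=\tau^{<\tau}<\lambda$ and $\boxplus_{\tau^+}$. Then some $(<\tau)$-closed, $\tau^+$-c.c. forcing notion of cardinality $\le\chi$ forces $\boxplus^=_\tau$.*

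*Proof.* Let $\mathcal F,D$ witness $\boxplus_{\tau^+}$.

**Stage A: The forcing.** A *vertex* is a triple $w=(x,\beta,\zeta)\in\lambda\times\lambda\times\tau$. Its *site* is $w^-=(x,\beta)$, and its *level* is $\beta$.

By induction on $e\le\chi$ we define a forcing notion $\mathbb P_e$. For $e<\chi$ we then choose:

- a $\mathbb P_e$-name $\dot C_e$ of a function from $\lambda\times\lambda$ to $[\lambda]^{<\tau}$;
- for $x,y<\lambda$, a maximal antichain $\mathcal A_{e,x,y}$ of $\mathbb P_e$, each member $t$ of which forces a value $C_{e,x,y}(t)$ for $\dot C_e(x,y)$;
- functions $k_e\in{}^\lambda\lambda$ and $f_e\in\mathcal F$.

An *$e$-triple* is $p=(u^p,h^p,d^p)$, with each component of cardinality $<\tau$, such that:

- $u^p\subseteq e$, and $h^p$ is a partial function from $u^p\times\lambda$ to $\tau$;
- $d^p$ is a partial function on ordered pairs of vertices, with $d^p(w_1,w_2)\in[D(w_1^-,w_2^-)]^{<\tau}$.

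Let $F^p_a(x)=(x,f_a(x),h^p(a,x))$ whenever $h^p(a,x)$ is defined. The *vertices of $p$* are the values of the functions $F^p_a$ and the vertices appearing in ${\rm Dom}(d^p)$. Let $p\le q$ mean that each component of $p$ is included in the corresponding component of $q$, and
$$F^q_a\cap F^q_b=F^p_a\cap F^p_b\quad\text{for all distinct }a,b\in u^p .$$

An *equation of $p$* is a triple $(a,x,y)$ with $x,y\in{\rm Dom}(F^p_a)$. Its *pair* is $(F^p_a(x),F^p_a(y))$, and its *level* is $\max\{f_a(x),f_a(y)\}$. We call it:

- *settled* if there is $t\in\mathcal A_{a,x,y}$ such that $t\le p$ and $d^p$ maps its pair to $C_{a,x,y}(t)$;
- *open* if its pair is not in ${\rm Dom}(d^p)$ and is not the pair of another equation of $p$.

Let $\mathbb P_e$ be the set of $e$-triples in which every equation is settled or open.

Say that $t$ *lives below $\beta$* if all its vertices have level $<\beta$, and for all distinct $a,b\in u^t$ and all $z$, $f_a(z)=f_b(z)$ implies $f_a(z)<\beta$. We shall keep the $f_a$ distinct. So by 3.1(a), and as $\tau<\lambda={\rm cf}(\lambda)$, every condition lives below some $\beta<\lambda$.

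In Stages B–D we prove, using only the choices made before $e$, that $\mathbb P_e$ is $(<\tau)$-closed and $\tau^+$-c.c., and that $\mathbb P_a$ is a complete subforcing of $\mathbb P_e$ for $a<e$. Granting this, let a bookkeeping function supply $\dot C_e$ and $k_e$, and choose the antichains; each has cardinality $\le\tau$. By 3.1(b) we can choose $f_e$ so that:

(i) $f_e\ge k_e$, and $f_e\ne f_a$ for $a<e$;

(ii) $C_{e,x,y}(t)\subseteq D((x,f_e(x)),(y,f_e(y)))$ for all $x,y$ and all $t\in\mathcal A_{e,x,y}$;

(iii) every $t\in\mathcal A_{e,x,y}$ lives below $f_e(\max\{x,y\})$.

**Stage B: Restrictions and unions.** Unions of triples are taken componentwise. A settled equation stays settled in every stronger triple. It follows that the union of an increasing chain of fewer than $\tau$ conditions is a condition above all of them: an equation which is never settled along the chain is open in the union.

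Call $p$ *closed* if $x\in{\rm Dom}(F^p_a)$ whenever $a\in u^p$ and $(x,f_a(x))$ is the site of a vertex of $p$. Call $p$ *complete* if it is closed and all its equations are settled.

$(*)_1$ We may enlarge $u^p$, and define $h^p$ at fewer than $\tau$ new places, using pairwise distinct values $\zeta$ which appear in no vertex of $p$. The result is a stronger condition, in which the new equations and the previously open ones are open. In particular, every condition has a closed extension with the same sites.

Let $p\restriction a=(u^p\cap a,\ h^p\restriction(a\times\lambda),\ d^p)$. This belongs to $\mathbb P_a$, and for $t\in\mathbb P_a$ we have $t\le p$ iff $t\le p\restriction a$.

Let $p^{<\beta}$ be obtained from $p$ by keeping $u^p$ and deleting those entries of $h^p$ and $d^p$ which involve a vertex of level $\ge\beta$. This operation preserves $\le$. Directly from the definitions:

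$(*)_2$ If $t$ lives below $\beta$, then for any triple $p$ we have $t\le p$ iff $t\le p^{<\beta}$.

By $(*)_2$ and (iii), an equation of level $<\beta$ is settled in $p$ iff it is settled in $p^{<\beta}$. The same is clear for "open". In particular $p^{<\beta}$ is a condition if $p$ is.

$(*)_3$ If $p\in\mathbb P_e$ is complete and $p\restriction a\le q\in\mathbb P_a$, then $r=p\cup q$ is a condition above both $p$ and $q$.

[Why? Clearly $q\le r$. For $p\le r$, the only case to check is $F^r_b(x)=F^r_{b'}(x)$ with $b<a\le b'$ in $u^p$. This vertex is $F^p_{b'}(x)$, so $x\in{\rm Dom}(F^p_b)$ by closedness, as required.

Equations of $r$ with index $\ge a$ are equations of $p$, so they are settled. The others are equations of $q$. If one of them is open in $q$, its pair is outside ${\rm Dom}(d^q)={\rm Dom}(d^r)$. Hence it is not the pair of an equation with index $\ge a$, and the equation is open in $r$.]

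$(*)_4$ If $p,q\in\mathbb P_e$, $p$ is closed and $p^{<\beta}\le q=q^{<\beta}$, then $r=p\cup q$ is a condition above $p$, and $r^{<\beta}=q$. Open equations of $p$ of level $\ge\beta$ are open in $r$.

[Why? The triple $r$ coincides with $q$ below level $\beta$ and with $p$ from level $\beta$ on. So $p\le r$, and equations of level $<\beta$ are settled or open as they are in $q$.

Let $(a,x,y)$ be an equation of $r$ of level $\ge\beta$; then $a\in u^p$. Suppose it is not open in $r$. If its pair is in ${\rm Dom}(d^r)$, then the pair is in ${\rm Dom}(d^p)$, and by closedness $(a,x,y)$ is an equation of $p$. If it shares its pair with $(b,x,y)$ for some $b\ne a$, then $b\in u^p$, and since $p\le r$ both are equations of $p$. In either case it is an equation of $p$ which is not open in $p$. So it is settled.]

**Stage C: The complete conditions are dense.** We prove by induction on $\delta\le\lambda$ that every condition $p=p^{<\delta}$ has a complete extension $p'=(p')^{<\delta}$.

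It suffices to show that any one open equation of such a $p$ can be settled in an extension whose vertices have level $<\delta$. Indeed, a chain of length $<\tau$ then settles all equations of $p$. We close the result by $(*)_1$, repeat this $\omega$ times, and take the union. Here we use $\tau>\aleph_0$.

So let $(a,x,y)$ be an open equation of $p$, of level $\beta<\delta$. By $(*)_1$ we may assume that $p$ is closed. By the induction hypothesis $p^{<\beta}$ has a complete extension $q_0$. Choose $t\in\mathcal A_{a,x,y}$ and $q_1\in\mathbb P_a$ above both $t$ and $q_0\restriction a$. By $(*)_3$, $q_0\cup q_1$ is a condition above $q_0$ and $t$. Let $q=(q_0\cup q_1)^{<\beta}$. Then $p^{<\beta}\le q$, and $t\le q$ by (iii) and $(*)_2$.

By $(*)_4$, $r=p\cup q$ is a condition above $p$ in which $(a,x,y)$ is still open. By $(*)_2$, $t\le r$. Extend $d^r$ by giving the pair of $(a,x,y)$ the value $C_{a,x,y}(t)$, as (ii) permits. This settles the equation. It affects no other equation, since no other has the same pair.

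**Stage D: Complete subforcings and the chain condition.** Two members of $\mathbb P_a$ which are compatible in $\mathbb P_e$ are compatible in $\mathbb P_a$, by restriction. By Stage C and $(*)_3$, maximal antichains of $\mathbb P_a$ remain maximal in $\mathbb P_e$. So $\mathbb P_a$ is a complete subforcing of $\mathbb P_e$.

For the chain condition, consider $\tau^+$ conditions, which we may assume complete. Let $v^p$ be the set of first coordinates of the vertices of $p$. Recall that $\tau^{<\tau}=\tau$, that the values of $D$ have cardinality $\le\tau$, and that distinct $f_a,f_b$ agree at $\le\tau$ places. So we can pass to $\tau^+$ of the conditions for which:

1. the sets $u^p$, the sets $v^p$ and the sets ${\rm Dom}(d^p)$ form $\Delta$-systems, with roots $u$, $v$ and $s$ respectively;
2. $h^p\restriction(u\times v)$ and $d^p\restriction s$ do not depend on $p$;
3. $f_a(x)\ne f_b(x)$ whenever $a\ne b$ are in $u$ and $x\in v^p\setminus v$.

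Let $p,p'$ be two of them. Then $r=p\cup p'$ is a triple.

Suppose $a\in u^p$ and $x\in{\rm Dom}(F^r_a)\setminus{\rm Dom}(F^p_a)$. Then $a\in u$ and $x\in v^{p'}\setminus v$. Any other $b\in u^p$ with $x\in{\rm Dom}(F^r_b)$ also lies in $u$, so $F^r_b(x)\ne F^r_a(x)$ by (3). Thus $p\le r$, and symmetrically $p'\le r$.

The equations of $p$ and of $p'$ are therefore settled in $r$. In any other equation $(a,x,y)$ of $r$ we have $a\in u$, with one of $x,y$ in $v^p\setminus v$ and the other in $v^{p'}\setminus v$. So its pair is not in ${\rm Dom}(d^r)$. If $(b,x,y)$ has the same pair, then $b\in u$, and $b=a$ by (3). Hence the equation is open, and $r\in\mathbb P_e$.

**Stage E: The extension.** Let $\mathbb P=\mathbb P_\chi=\bigcup_{e<\chi}\mathbb P_e$. As $\chi^\lambda=\chi$, we have $|\mathbb P|\le\chi$, and $\mathbb P$ preserves $2^\lambda=\chi$.

A name of a function from $\lambda\times\lambda$ to $[\lambda]^{<\tau}$ is given by $\lambda$ antichains of cardinality $\le\tau$, together with values from the ground model. There are at most $\chi$ such names, and each is a $\mathbb P_e$-name for all large $e<\chi$. So the usual bookkeeping makes each pair, consisting of such a name and a ground model $k\in{}^\lambda\lambda$, appear as $(\dot C_e,k_e)$ for $\chi$ ordinals $e$.

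Let $G\subseteq\mathbb P$ be generic, and put $d=\bigcup_{p\in G}d^p$ and $F_e=\bigcup_{p\in G}F^p_e$. By $(*)_1$ each $F_e$ has domain $\lambda$. By the definition of the order, $|F_a\cap F_e|<\tau$ for $a\ne e$. By Stage C,
$$\dot C_e[G](x,y)=d(F_e(x),F_e(y))\quad\text{for all }x,y<\lambda .$$
Give $d$ the value $\emptyset$ wherever it is undefined, and identify the vertex $(x,\beta,\zeta)$ with $(x,\tau\cdot\beta+\zeta)\in\lambda\times\lambda$. Then $F_e(x)=(x,f'_e(x))$ for a function $f'_e\ge f_e\ge k_e$. By the chain condition, every function from $\lambda$ to $\lambda$ in $V[G]$ is pointwise below one from $V$. So $\{f'_e:e<\chi\}$ and $d$ witness $\boxplus^=_\tau$. $\square_{3.3}$

**3.4 Proof of 0.3.** First add $\chi$ Cohen subsets of $\lambda$. Then $2^\lambda=\chi$, GCH holds below $\lambda$, and $\boxplus_\lambda$ holds by 3.2. Now apply 3.3 successively for $\tau=\mu^{+(n-1)},\dots,\mu^+,\mu$. Each step preserves cofinalities and $2^\lambda=\chi$. It adds no sequences of length $<\tau$, so GCH below $\tau$ is kept for the next step.

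In the final model $\mu^{<\mu}=\mu$, and some $\mathcal F,D$ witness $\boxplus^=_\mu$. The members of $\mathcal F$ have distinct restrictions to $\mu$. So by Hausdorff's formula $\chi\le\lambda^\mu=\lambda\cdot2^\mu\le2^\lambda=\chi$, and hence $2^\mu=\chi$.

Let $Y=\lambda\times\lambda$. Define $M_*\models T^0_{\rm feq}$ by $P=Y\times\{0\}$, $Q=Y\times\{1\}$ and
$$(w,1)\,E_{(s,0)}\,(w',1)\iff D(s,w)=D(s,w').$$
Let $N\models T^0_{\rm feq}$ have universe $\lambda$. Put $C(z,x)=\{\min(x/E_z)\}$ for $z\in P^N$ and $x\in Q^N$, and $C(z,x)=\emptyset$ otherwise. Take $f\in\mathcal F$ given by $\boxplus^=_\mu$ for $C$. The map sending $z\in P^N$ to $((z,f(z)),0)$ and $x\in Q^N$ to $((x,f(x)),1)$ embeds $N$ into $M_*$.

Finally, extend $M_*$ to a model of $T_{\rm feq}$ of cardinality $\lambda$. By elimination of quantifiers this model is universal for elementary embeddings. $\square_{0.3}$
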